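\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of weighted $L^p$-estimates]{A short proof of the weighted $L^p$-estimate for elliptic equations with measurable coefficients in Reifenberg domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Byun and Palagachev on weighted $L^p$ gradient estimates for divergence form elliptic equations in Reifenberg flat domains, with coefficients that are measurable in one variable and have small mean oscillation in the others. One comparison function and one test function treat the interior and the boundary together. The proof uses no higher integrability, no compactness argument and no unweighted $L^p$-theory. Apart from basic facts on $H^1$-solutions, it quotes only Muckenhoupt's maximal theorem.
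\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Elliptic equations whose coefficients jump arbitrarily in one direction describe the equilibrium of layered materials, see \cite{CKV,LN}. The subject of this note is the weighted integrability of the gradient for such equations in domains with rough boundary. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain, and consider
\begin{equation}\label{eq}
\begin{cases}
D_i\big(a^{ij}(x)D_ju\big)=D_if^i(x) & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
Repeated indices are summed, $F=(f^1,\dots,f^n)$, and the measurable matrix $A=\{a^{ij}\}$, which need not be symmetric, satisfies
\begin{equation}\label{ell}
|A(x)|\leq L,\qquad A(x)\xi\cdot\xi\geq\nu|\xi|^2\qquad\text{for a.e. } x\in\R^n \text{ and all } \xi\in\R^n,
\end{equation}
with constants $\nu,L>0$. If $|F|\in L^2(\Omega)$, the Lax--Milgram lemma provides a unique $u\in H^1_0(\Omega)$ with
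\begin{equation}\label{weak}
\int_\Omega (A\,Du-F)\cdot D\varphi\;dx=0\qquad\text{for all }\varphi\in H^1_0(\Omega),
\end{equation}
and the choice $\varphi=u$ gives
\begin{equation}\label{energy}
\|Du\|_{L^2(\Omega)}\leq\nu^{-1}\|F\|_{L^2(\Omega)}.
\end{equation}

An example of Meyers \cite{Me} shows that \eqref{ell} alone does not permit large exponents in \eqref{energy}. Building on the approximation method of Caffarelli and Peral \cite{CP}, Byun and Wang reached every $p\in(1,\infty)$ in Reifenberg flat domains, first for coefficients with small BMO seminorm \cite{BW1}, and then for coefficients that are only measurable in one direction \cite{BW2}. Coefficients of the latter kind were also treated by Dong and Kim \cite{DK1,DK2}. Mengesha and Phuc \cite{MP} obtained weighted estimates in the small BMO case. Byun and Palagachev \cite{BP} allowed one measurable direction and proved that
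\begin{equation}\label{goal}
\int_\Omega|Du|^pw\;dx\leq c\int_\Omega|F|^pw\;dx,\qquad 2<p<\infty,\quad w\in A_{\frac p2}.
\end{equation}

The proof in \cite{BP} passes through two auxiliary problems in the interior and three at the boundary. It requires higher integrability of the gradient up to the boundary, a compactness argument, and a weighted Vitali lemma adapted to the domain. Later methods reach the larger class $A_p$, but they take $L^p$-regularity theory as an input. Dong and Kim \cite{DK3}, who work with a large zeroth order term, combine the unweighted theory with a generalized Fefferman--Stein theorem. For more regular coefficients and domains, see also the sharp function approach in \cite{AMP} and the sparse bounds in \cite{SWW}. Shen's real variable theorems \cite{Sh1,Sh2} reduce estimates such as \eqref{goal} to a local approximation property, which then remains to be proved.

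Our purpose is to prove the full theorem of \cite{BP} with energy estimates as the only tool from elliptic theory. The main simplification lies in the local approximation. We compare $u$ directly with the solution $v$ of the limiting equation, whose coefficients depend on $x_n$ alone, in a ball cut by a hyperplane. The test function is
\[
\varphi=\eta\,(u-v+\psi v),
\]
where $\eta$ is a logarithmic cutoff and $\psi=\psi(x_n)$ is a cutoff for the thin layer containing $\partial\Omega$. The errors caused by the coefficients and by the boundary then fall on $v$, which is Lipschitz continuous on the support of $\eta$. The error caused by $\eta$ is small by Hardy's inequality. Thus no integrability of $Du$ beyond $L^2$ is needed. The resulting estimate is a pointwise bound for the maximal function of a truncation of $|Du|^2$. This yields a good-$\lambda$ inequality at every level $\lambda>0$, and one integration finishes the proof.

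Several ingredients are borrowed. The overall scheme is that of \cite{CP,BW1}. The Lipschitz bound for layered coefficients, and its proof through the conormal derivative, go back to \cite{CKV}; see also \cite{LN,DK1,BP}. A cutoff in the normal variable near a Reifenberg boundary is used in \cite{DK2}. The idea of replacing Meyers' estimate by Hardy's inequality and a slowly vanishing weight comes from homogenization, see Gloria, Neukamm and Otto \cite{GNO} and \cite[Lemma~3]{JR}; our $\eta$ is a compactly supported variant of their weight. Lemma~\ref{lem:level} is a classical dyadic argument, cf. \cite[Chapters 2 and 7]{Du}. Our contribution is the one-step comparison in Lemma~\ref{lem:comp} and the short route from it to \eqref{goal}.

Section~\ref{sec2} contains the hypotheses and the statement of the theorem. The limiting equation is treated in Section~\ref{sec3} and the comparison estimate in Section~\ref{sec4}. The proof is completed in Section~\ref{sec5}.

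\section{Main result}\label{sec2}

The following notation is used throughout.
\begin{enumerate}
\item Points are written $x=(x',x_n)$. The open balls of radius $r$ about the origin in $\R^n$ and $\R^{n-1}$ are $B_r$ and $B'_r$, and $C_r=B'_r\times(-r,r)$.
\item Cubes have sides parallel to the axes, and $3Q$ is the concentric triple of $Q$.
\item $\overline A_{B'_r}(x_n)$ is the average of $A(\cdot,x_n)$ over $B'_r$, and $t_+=\max\{t,0\}$.
\item $F$ is extended by zero outside $\Omega$, and functions in $H^1_0$ of an open set are extended by zero outside that set.
\item Unless other arguments are indicated, $c$ depends only on $n$, $\nu$ and $L$.
\end{enumerate}

The hypothesis on the coefficients and the domain is that of \cite[Definition~2.1]{BP}.

\begin{defin}\label{def}
The pair $(A,\Omega)$ is \emph{$(\delta,R)$-vanishing of codimension $1$} if the following holds for all $y\in\Omega$ and $r\in(0,R]$.

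(i) If $\dist(y,\partial\Omega)>\sqrt2\,r$, then in some coordinate system with origin $y$,
\[
\frac1{|C_{\sqrt2r}|}\int_{C_{\sqrt2r}}\big|A(x)-\overline A_{B'_{\sqrt2r}}(x_n)\big|^2\;dx\leq\delta^2.
\]

(ii) If $\dist(y,\partial\Omega)\leq\sqrt2\,r$, then in some coordinate system whose origin is a point of $\partial\Omega$ nearest to $y$,
\[
C_{3r}\cap\{x_n>3r\delta\}\subset C_{3r}\cap\Omega\subset C_{3r}\cap\{x_n>-3r\delta\}
\]
and
\[
\frac1{|C_{3r}|}\int_{C_{3r}}\big|A(x)-\overline A_{B'_{3r}}(x_n)\big|^2\;dx\leq\delta^2.
\]
\end{defin}

\begin{rem}\label{rem}
The coordinate systems are orthonormal and may vary with $y$ and $r$. Rigid motions and dilations preserve the form of \eqref{eq} and the constants in \eqref{ell}. The averaged matrices above also satisfy \eqref{ell}.
\end{rem}

Let $1<s<\infty$. A positive function $w\in L^1_{loc}(\R^n)$ is in the Muckenhoupt class $A_s$ if
\[
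[w]_s=\sup_Q\Big(\frac1{|Q|}\int_Qw\;dx\Big)\Big(\frac1{|Q|}\int_Qw^{-\frac1{s-1}}\;dx\Big)^{s-1}<\infty,
\]
where $Q$ runs over all cubes. Using cylinders instead, as in \cite{BP}, changes $[w]_s$ at most by a factor $c(n,s)$. We write $w(E)=\int_Ew\,dx$, and $L^s_w$ is the Lebesgue space of the measure $w\,dx$. H\"older's inequality, applied with $1=w^{1/s}w^{-1/s}$, shows that $L^s_w(\Omega)\subset L^1(\Omega)$ and that
\begin{equation}\label{As}
\Big(\frac{|E|}{|Q|}\Big)^s\leq[w]_s\,\frac{w(E)}{w(Q)}\qquad\text{for every measurable } E\subset Q.
\end{equation}

Here is the result to be proved.

\begin{thm}[Byun--Palagachev]\label{main}
Assume \eqref{ell}, and let $p\in(2,\infty)$ and $w\in A_{\frac p2}$. There are positive constants $\delta$ and $c$, depending only on $n$, $\nu$, $L$, $p$ and $[w]_{\frac p2}$, with the following property. If $(A,\Omega)$ is $(\delta,R)$-vanishing of codimension $1$ and $|F|^2\in L^{p/2}_w(\Omega)$, then the weak solution $u\in H^1_0(\Omega)$ of \eqref{eq} satisfies $|Du|^2\in L^{p/2}_w(\Omega)$ and
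\begin{equation}\label{est}
\int_\Omega|Du|^pw\;dx\leq c\Big(1+\frac{\diam\Omega}R\Big)^{\frac{np}2}\int_\Omega|F|^pw\;dx.
\end{equation}
\end{thm}

In \cite{BP} the scale $R$ is normalized, and both constants are allowed to depend on $\Omega$. Here $\delta$ is independent of $\Omega$, and the dependence in \eqref{est} is explicit.

\section{Lipschitz bounds for the limiting equation}\label{sec3}

For $b\in\R$ put
\[
G_b=B_3\cap\{x_n>b\}.
\]
Since $G_{-3}=B_3$, the next lemma covers both the interior and the flat boundary.

\begin{lem}\label{lem:lip}
Let $\overline A=\{\overline a^{ij}(x_n)\}$ satisfy \eqref{ell}. Suppose that $v\in H^1(B_3)$ vanishes a.e. in $B_3\setminus G_b$ and is a weak solution of
\begin{equation}\label{lim}
D_i\big(\overline a^{ij}(x_n)D_jv\big)=0\quad\text{in } G_b.
\end{equation}
Then, for every $t\in(0,3)$,
\[
\|Dv\|_{L^\infty(B_t)}\leq c(n,\nu,L,t)\,\|Dv\|_{L^2(B_3)}.
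\]
\end{lem}

\begin{proof}
We may assume $\|Dv\|_{L^2(B_3)}=1$. If $\zeta\in C^\infty_c(B_3)$, then $\zeta^2v\in H^1_0(G_b)$, as one sees by translating it upwards and mollifying. This test function gives Caccioppoli's inequality $\|\zeta Dv\|_{L^2}\leq c\|vD\zeta\|_{L^2}$. The difference quotients of $v$ in the $x'$-directions satisfy the same hypotheses as $v$ in slightly smaller balls. Applying the inequality to them repeatedly, we obtain
\begin{equation}\label{tang}
\|DD^\beta_{x'}v\|_{L^2(B_\rho)}\leq c(n,\nu,L,\beta,\rho)\qquad\text{for all multi-indices $\beta$ and all } \rho<3.
\end{equation}

Consider the vector field
\[
U=\big(D_1v,\dots,D_{n-1}v,\ \overline a^{nj}D_jv\big).
\]
Since $\overline a^{nn}\geq\nu$, we have $|Dv|\leq c|U|$. By \eqref{lim}, in the sense of distributions in $G_b$,
\[
D_nU^k=D_nD_kv\quad(k<n),\qquad D_nU^n=-\sum_{i<n}\overline a^{ij}D_jD_iv.
\]
Differentiation in $x'$ commutes with multiplication by $\overline a^{ij}(x_n)$. Hence \eqref{tang} gives
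\begin{equation}\label{mixed}
\|D^\alpha U\|_{L^2(G_b\cap B_\rho)}\leq c(n,\nu,L,\rho)\qquad\text{for all }\alpha\in\{0,1\}^n.
\end{equation}

On an interval $I$ of length $\ell$ one has $\sup_I|h|\leq\int_I(\ell^{-1}|h|+|h'|)$. Using this once in each variable, after mollification, we get for an open cube $Q$ of side $\ell$
\[
\|U\|_{L^\infty(Q)}\leq\sum_{\alpha\in\{0,1\}^n}\ell^{|\alpha|-n}\,\|D^\alpha U\|_{L^1(Q)}.
\]
Take $\rho=(t+3)/2$ and $\ell=(\rho-t)/\sqrt n$. The cubes $x+(0,\ell)^n$ with $x\in G_b\cap B_t$ lie in $G_b\cap B_\rho$ and cover $G_b\cap B_t$. So \eqref{mixed} bounds $U$, and hence $Dv$, on $G_b\cap B_t$. In the rest of $B_t$ we have $Dv=0$ a.e.
\end{proof}

\section{An $L^2$-estimate from a single test function}\label{sec4}

We now show that, at unit scale, $|Du|^2$ is bounded up to an error with small integral. It is essential that the bound $N_0$ does not depend on the size of the error. In this section $\|\cdot\|$ denotes the norm of $L^2(B_3)$.

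\begin{lem}\label{lem:comp}
There is $N_0=N_0(n,\nu,L)$ such that for every $\varepsilon>0$ one can find $\delta=\delta(n,\nu,L,\varepsilon)>0$ with the following property. Let $u\in H^1_0(\Omega)$ solve \eqref{eq}, and let $\overline A=\overline A(x_n)$ satisfy \eqref{ell}. Suppose that
\begin{equation}\label{flat}
G_{b+\delta}\subset\Omega\cap B_3\subset G_b\qquad\text{for some } b\in\R,
\end{equation}
and that
\begin{equation}\label{small}
\|Du\|\leq1,\qquad\|F\|\leq\delta,\qquad\|A-\overline A\|\leq\delta.
\end{equation}
Then
\[
\int_{B_2}\big(|Du|^2-N_0\big)_+\;dx\leq\varepsilon.
\]
\end{lem}

\begin{proof}
By the Lax--Milgram lemma there is $z\in H^1_0(G_b)$ such that $v=u-z$ solves \eqref{lim}, and
\begin{equation}\label{vz}
\|Dz\|+\|Dv\|\leq c.
\end{equation}
By \eqref{flat}, $v=0$ a.e. in $B_3\setminus G_b$. Thus Lemma~\ref{lem:lip} applies to $v$.

Let $\kappa\in(0,1)$ be a parameter to be chosen. Put $t=3-e^{-1/\kappa}\in(2,3)$ and $t'=(t+3)/2$, and assume $3\delta<t'-t$. We write $c_\kappa$ for constants depending only on $n$, $\nu$, $L$ and $\kappa$. In particular,
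\begin{equation}\label{vlip}
|Dv|\leq c_\kappa\quad\text{a.e. in } B_{t'}.
\end{equation}

\emph{The logarithmic cutoff.} Define the Lipschitz function $\eta\colon\R^n\to[0,1]$ by
\[
\eta(x)=\begin{cases}
1 & \text{if } |x|\leq2,\\
1+\kappa\log(3-|x|) & \text{if } 2<|x|<t,\\
0 & \text{if } |x|\geq t.
\end{cases}
\]
Recall Hardy's inequality $\int_0^1\tau^{-2}h^2\,d\tau\leq4\int_0^1|h'|^2\,d\tau$ for smooth $h$ with $h(0)=0$, which follows from one integration by parts. We apply it along the radii, with $\tau=3-|x|$. Since $z\in H^1_0(B_3)$, this gives, by density,
\begin{equation}\label{hardy}
\|zD\eta\|^2\leq\kappa^2\int_{B_3\setminus B_2}\frac{z^2}{(3-|x|)^2}\;dx\leq c\kappa^2\|Dz\|^2\leq c\kappa^2.
\end{equation}

\emph{The boundary cutoff.} Let $\psi(x_n)$ be equal to $1$ for $x_n\leq b+2\delta$, equal to $0$ for $x_n\geq b+3\delta$, and affine in between. The function $\eta\psi v$ vanishes outside the layer
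\[
S=B_t\cap\{b<x_n<b+3\delta\},\qquad |S|\leq c\delta.
\]
If $x\in S$, then $(x',b)\in B_{t'}$, and the Lipschitz representative of $v$ vanishes at that point. So $|v|\leq c_\kappa\delta$ in $S$ by \eqref{vlip}. Since $|\psi'|\leq1/\delta$ and $|D\eta|\leq c_\kappa$, it follows that $|D(\eta\psi v)|\leq c_\kappa$ in $S$. Therefore
\begin{equation}\label{layer}
\|D(\eta\psi v)\|\leq c_\kappa\sqrt\delta.
\end{equation}

\emph{The test function.} Set
\[
\varphi=\eta\,(z+\psi v)=\eta u-\eta(1-\psi)v.
\]
We have $\eta u\in H^1_0(\Omega\cap B_3)$. The function $\eta(1-\psi)v$ is supported in $\overline{B_t}\cap\{x_n\geq b+2\delta\}$, which is a compact subset of $\Omega\cap B_3$ by \eqref{flat}. Hence $\varphi\in H^1_0(\Omega\cap B_3)$, and $\varphi$ is admissible in both \eqref{weak} and \eqref{lim}. Subtracting the two identities, we find
\[
\int_{B_3}W\cdot D\varphi\;dx=0,\qquad\text{where}\quad W=A\,Dz+(A-\overline A)Dv-F.
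\]
Here $\|W\|\leq c$ by \eqref{ell}, \eqref{small} and \eqref{vz}. Since $D\varphi=\eta Dz+zD\eta+D(\eta\psi v)$, we get
\begin{align*}
\nu\int_{B_2}|Dz|^2\;dx&\leq\int_{B_3}\eta\,A\,Dz\cdot Dz\;dx\\
&=\int_{B_3}\eta\big(F-(A-\overline A)Dv\big)\cdot Dz\;dx-\int_{B_3}W\cdot\big(zD\eta+D(\eta\psi v)\big)\;dx\\
&\leq c_\kappa\delta+c\kappa+c_\kappa\sqrt\delta.
\end{align*}
The first integral in the middle line was estimated by \eqref{small}--\eqref{vlip}, and the second by \eqref{hardy} and \eqref{layer}. Choosing first $\kappa$ and then $\delta$ small, we obtain $\int_{B_2}|Dz|^2\,dx\leq\varepsilon/2$.

Finally, Lemma~\ref{lem:lip} on the ball $B_2$ and \eqref{vz} give $2|Dv|^2\leq N_0$ a.e. in $B_2$, with $N_0=N_0(n,\nu,L)$. Thus $(|Du|^2-N_0)_+\leq2|Dz|^2$ a.e. in $B_2$, and the lemma follows.
\end{proof}

\section{Gradient bounds in weighted Lebesgue spaces}\label{sec5}

For $h\in L^1_{loc}(\R^n)$ we use the maximal function over cubes,
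\[
\M h(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|h|\;dy.
\]
It is sublinear, and $|h|\leq\M h$ a.e. The one theorem on weights that we quote is the following.

\begin{lem}[Muckenhoupt \cite{Mu}]\label{lem:muck}
If $1<s<\infty$, $w\in A_s$ and $h\in L^s_w(\R^n)$, then
\[
\int_{\R^n}(\M h)^sw\;dx\leq c(n,s,[w]_s)\int_{\R^n}|h|^sw\;dx.
\]
\end{lem}

By scaling, Lemma~\ref{lem:comp} becomes a pointwise statement about maximal functions. Put $N=6^nN_0$.

\begin{lem}\label{lem:point}
For every $\varepsilon>0$ there are $\delta,\gamma_0>0$, depending only on $n$, $\nu$, $L$ and $\varepsilon$, with the following property. Let $(A,\Omega)$ be $(\delta,R)$-vanishing of codimension $1$, let $u\in H^1_0(\Omega)$ solve \eqref{eq}, and set $\gamma=\gamma_0(1+\diam\Omega/R)^{-n}$. If $x\in\R^n$ and $\lambda>0$ satisfy
\begin{equation}\label{good}
\M(|Du|^2)(x)\leq\lambda\qquad\text{and}\qquad\M(|F|^2)(x)\leq\gamma\lambda,
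\end{equation}
then
\[
\M\big((|Du|^2-N\lambda)_+\big)(x)\leq\varepsilon\lambda.
\]
\end{lem}

\begin{proof}
Dividing $u$ and $F$ by $\sqrt\lambda$, we may assume $\lambda=1$. We must show that
\begin{equation}\label{cube}
\int_Q\big(|Du|^2-N\big)_+\leq\varepsilon|Q|
\end{equation}
for every cube $Q\ni x$. This is trivial unless $Q$ contains a point $y\in\Omega$. Fix such a point and put $r=2\diam Q$.

Suppose first that $r>R$. Then $Q\cup\Omega$ lies in a cube of measure at most $c(1+\diam\Omega/R)^n|Q|$. By \eqref{energy} and \eqref{good},
\[
\int_Q|Du|^2\leq\nu^{-2}\int_\Omega|F|^2\leq c\gamma_0|Q|,
\]
which gives \eqref{cube} for small $\gamma_0$.

Suppose now that $r\leq R$, and pass to the coordinates that Definition~\ref{def} attaches to $y$ and $r$. Let $\overline A$ be the averaged matrix appearing there. In case (i) put $\rho=r/3$ and $b=-3$. In case (ii) put $\rho=r$ and $b=-3\delta$. Every point of $Q$ is within distance $r/2$ of $y$. Since $\frac12<\frac23$ and $\frac12+\sqrt2<2$, we have $Q\subset B_{2\rho}$ in both cases. The ball $B_{3\rho}$ contains $x$ and lies in a cube of side $6\rho$ parallel to the original axes. So \eqref{good} and Definition~\ref{def} give
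\[
\int_{B_{3\rho}}|Du|^2\leq(6\rho)^n,\qquad\int_{B_{3\rho}}|F|^2\leq\gamma_0(6\rho)^n,\qquad\int_{B_{3\rho}}|A-\overline A|^2\leq c\delta^2\rho^n.
\]

Let $\delta_0$ be the constant that Lemma~\ref{lem:comp} assigns to $\varepsilon_0=(12\sqrt n)^{-n}\varepsilon$. The function $6^{-n/2}\rho^{-1}u(\rho\,\cdot)$ solves \eqref{eq} in $\rho^{-1}\Omega$, with coefficients $A(\rho\,\cdot)$ and datum $6^{-n/2}F(\rho\,\cdot)$. Moreover,
\[
G_{b+6\delta}\subset\rho^{-1}\Omega\cap B_3\subset G_b.
\]
If $\delta$ and $\gamma_0$ are small enough, the rescaled problem therefore satisfies \eqref{flat} and \eqref{small} with $\delta_0$ and the matrix $\overline A(\rho\,\cdot)$. Applying Lemma~\ref{lem:comp} and scaling back, we obtain
\[
\int_{B_{2\rho}}\big(|Du|^2-N\big)_+\leq(6\rho)^n\varepsilon_0\leq\varepsilon|Q|,
\]
because $\rho\leq r=2\sqrt n\,|Q|^{1/n}$. This proves \eqref{cube}.
\end{proof}

The next lemma turns the gain in height into a gain in weighted measure. It involves neither the equation nor the domain.

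\begin{lem}\label{lem:level}
Let $1<s<\infty$, $w\in A_s$ and $\sigma>0$. There is $\varepsilon=\varepsilon(n,s,[w]_s,\sigma)>0$ such that
\[
w(\{\M h>\lambda\})\leq\sigma\,w(\{\M h>\varepsilon\lambda\})
\]
for all nonnegative $h\in L^1(\R^n)$ and all $\lambda>0$.
\end{lem}

\begin{proof}
For $t>0$ let $\mathcal F_t$ be the family of maximal dyadic cubes on which the average of $h$ exceeds $t$, and let $E_t$ be their union. These cubes are disjoint, $E_t\subset\{\M h>t\}$, and maximality gives $\int_Qh\leq2^nt|Q|$ for $Q\in\mathcal F_t$.

Each cube of $\mathcal F_{2^{n+1}t}$ lies in a cube of $\mathcal F_t$. Thus, for $Q\in\mathcal F_t$,
\[
|Q\cap E_{2^{n+1}t}|\leq\frac1{2^{n+1}t}\int_Qh\leq\frac12|Q|.
\]
Applying \eqref{As} to $Q\setminus E_{2^{n+1}t}$ and summing over $Q$, we get
\begin{equation}\label{decay}
w(E_{2^{n+1}t})\leq\theta\,w(E_t),\qquad\theta=1-2^{-s}[w]_s^{-1}\in(0,1).
\end{equation}

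Next, let $P$ be any cube with $\int_Ph>4^nt|P|$, and let $\ell$ be its side. It meets at most $2^n$ dyadic cubes with side in $(\ell,2\ell]$. One of them, $P'$, satisfies $\int_{P'}h>2^nt|P|\geq t|P'|$. Then $P'\subset Q$ for some $Q\in\mathcal F_t$, and $P\subset3Q$. Hence the cubes $3Q$ with $Q\in\mathcal F_t$ cover $\{\M h>4^nt\}$, and \eqref{As} gives
\[
w(\{\M h>4^nt\})\leq3^{ns}[w]_s\,w(E_t).
\]

Take $t=4^{-n}\lambda$ and use \eqref{decay} $k$ times. With $\varepsilon=4^{-n}2^{-(n+1)k}$ we obtain
\[
w(\{\M h>\lambda\})\leq3^{ns}[w]_s\,\theta^k\,w(E_{\varepsilon\lambda})\leq3^{ns}[w]_s\,\theta^k\,w(\{\M h>\varepsilon\lambda\}).
\]
It remains to choose $k$ so large that $3^{ns}[w]_s\theta^k\leq\sigma$.
\end{proof}

The main result now follows by one integration.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $s=p/2$, $h=|Du|^2$ and $g=|F|^2$. Since $g\in L^s_w(\Omega)\subset L^1(\Omega)$, the solution $u$ exists and $h\in L^1(\R^n)$. Take $\varepsilon$ from Lemma~\ref{lem:level} with $\sigma=\frac12(N+1)^{-s}$. Then take $\delta$ and $\gamma$ from Lemma~\ref{lem:point}.

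For $\lambda>0$ let $h_\lambda=(h-N\lambda)_+$, so that $\M h\leq N\lambda+\M h_\lambda$. By Lemma~\ref{lem:level} and then Lemma~\ref{lem:point},
\begin{equation}\label{goodlambda}
\begin{aligned}
w(\{\M h>(N+1)\lambda\})&\leq w(\{\M h_\lambda>\lambda\})\leq\sigma\,w(\{\M h_\lambda>\varepsilon\lambda\})\\
&\leq\sigma\,w(\{\M h>\lambda\})+\sigma\,w(\{\M g>\gamma\lambda\}).
\end{aligned}
\end{equation}

For $T>0$ define
\[
I(T)=\int_{\R^n}\min\{\M h,T\}^s\,w\;dx=\int_0^Ts\lambda^{s-1}w(\{\M h>\lambda\})\;d\lambda.
\]
Since $h$ is integrable and has bounded support, $\min\{\M h,T\}$ is bounded by a multiple of $(1+|x|)^{-n}$, and hence by a multiple of $\M\chi_{B_1}$. So $I(T)<\infty$ by Lemma~\ref{lem:muck}. Multiplying \eqref{goodlambda} by $(N+1)^ss\lambda^{s-1}$ and integrating over $(0,T)$, we get
\[
I(T)\leq I\big((N+1)T\big)\leq\frac12I(T)+\frac12\gamma^{-s}\int_{\R^n}(\M g)^sw\;dx.
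\]
We absorb $\frac12I(T)$, let $T\to\infty$ and apply Lemma~\ref{lem:muck} to $g$. The result is
\[
\int_\Omega|Du|^pw\;dx\leq\int_{\R^n}(\M h)^sw\;dx\leq c(n,s,[w]_s)\,\gamma^{-s}\int_\Omega|F|^pw\;dx.
\]
Since $\gamma^{-s}=\gamma_0^{-s}(1+\diam\Omega/R)^{np/2}$, this is \eqref{est}.
\end{proof}

\end{document}
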